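\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Fivefold tangents and the number of lines on a smooth surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}. We prove that a smooth complex surface of degree $d\geq 6$ in $\PP^3$ contains at most $d(7d-12)$ lines, provided that its curves of fivefold tangency, if there are any, are lines of a controlled type. The hypothesis holds whenever the Hessian curve is smooth. It also holds for the record surfaces of degrees $6$, $8$ and $12$, so that in this class the maximal numbers of lines are exactly $180$, $352$ and $864$. On an arbitrary smooth surface, we prove the same bound for the lines whose Gauss map satisfies an explicit non-degeneracy condition. The bound for all lines on all smooth surfaces remains open.

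\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Main results}

A point $p$ of a smooth surface $X\subset\PP^3$ over $\C$ is called a \emph{biflecnode} if some line, not contained in $X$, meets $X$ at $p$ with multiplicity at least $5$. An irreducible curve in $X$ is a \emph{curve of biflecnodes} if its general point is a biflecnode.

Let $d$ be the degree of $X$, and $\ell(X)$ the number of lines on it. The largest value of $\ell(X)$ is $27$ for cubics and $64$ for quartics, and it is unknown for $d\geq5$. For $d\geq 6$, the best bound in the literature is $\ell(X)\leq 11d^2-30d+18$, due to Bauer and Rams \cite{BR}. Boissi\`ere and Sarti \cite{BS} proved
\begin{equation}\label{eq:bound}
    \ell(X)\leq d(7d-12)
\end{equation}
for surfaces with a suitable plane section consisting of $d$ lines. They observed that the right-hand side equals the number of lines on the best known surfaces of degrees $4$, $6$, $8$ and $12$. We prove \eqref{eq:bound} for the following class, in which the lines are not required to be coplanar, or even to meet.

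\begin{definition}\label{def:tame}
    A smooth surface $X$ is \emph{tame} if every curve of biflecnodes $\Gamma\subset X$ satisfies the following.
    \begin{enumerate}[i.]
        \item $\Gamma$ is a line.
        \item At a general point of $\Gamma$, every other line meets $X$ with multiplicity at most $7$.
        \item Every $p\in\Gamma$ is an ordinary multiple point of the plane curve $X\cap T_pX$.
    \end{enumerate}
\end{definition}

A surface with finitely many biflecnodes is tame, and so is any surface with smooth Hessian curve (Proposition~\ref{prop:hessian}). The second condition is automatic for $d\leq7$. Our first main result is the following.

\begin{theorem}[Theorem~\ref{thm:tame}]\label{thm:intro1}
    A tame surface of degree $d\geq 6$ contains at most $d(7d-12)$ lines.
\end{theorem}

Definition~\ref{def:tame} is wide enough to include the surfaces of Caporaso--Harris--Mazur \cite{CHM} in degrees $6$ and $12$, which do carry curves of biflecnodes, as well as Maschke's octic. We therefore obtain three exact values.

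\begin{theorem}[Theorem~\ref{thm:sharp}]\label{thm:intro2}
    The maximal number of lines on a tame surface of degree $6$, $8$ and $12$ is $180$, $352$ and $864$ respectively.
\end{theorem}

In these degrees, the bound of \cite{BR} gives $234$, $482$ and $1242$.

Our last result applies to every smooth surface. For a line $L\subset X$, the assignment $p\mapsto T_pX$ is a map of degree $d-1$ from $L$ to the pencil of planes containing $L$. We call $L$ \emph{ordinary} if the Schwarzian derivative of this map has only simple zeros, and all ramification indices are at most $3$. The failure of these conditions is measured by an integer $\delta(L)\geq0$, see Definition~\ref{def:delta}.

\begin{theorem}[Theorem~\ref{thm:weighted}]\label{thm:intro3}
    Let $X$ be any smooth surface of degree $d\geq 6$. Then
    \begin{equation*}
        \sum_{L\subset X}\left(1-\frac{\delta(L)}{5(d-4)}\right)\leq d(7d-12),
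    \end{equation*}
    and every summand is non-negative. In particular, $X$ contains at most $d(7d-12)$ ordinary lines.
\end{theorem}

The last bound is attained for $d=8$ (Proposition~\ref{prop:octic}).

Theorems~\ref{thm:intro1} and \ref{thm:intro3} have a common origin. By a formula of Salmon, a general surface has $5d(d-4)(7d-12)$ fivefold tangent lines, and we show that an ordinary line absorbs $5(d-4)$ of them. Other lines may meet one-parameter families of fivefold tangents, and the work consists in controlling these families. This is done in Section~\ref{sec:local}.

We do not prove \eqref{eq:bound} for all smooth surfaces. In particular, Theorem~\ref{thm:intro2} does not determine the maximal number of lines without the tameness hypothesis. Section~\ref{sec:beyond} explains what is missing.

\begin{notation*}
    The following symbols recur.
    \begin{itemize}
        \item[--] $P$ is the threefold of pointed tangent lines to $X$, and $\Phi\supset Z$ are the loci where the contact is at least $4$ and at least $5$ (Section~\ref{sec:contact});
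        \item[--] $e_p(L)$, $w_p(L)$ and $\delta(L)$ are invariants of the Gauss map of a line (Section~\ref{sec:gauss});
        \item[--] $n_p\geq 2$ is the multiplicity at $p$ of the curve $X\cap T_pX$.
    \end{itemize}
\end{notation*}

\section{Background}

From now on, $X\subset\PP^3$ is a smooth complex surface of degree $d\geq6$.

\subsection{Lines and flecnodes}

A \emph{flecnode} is a point at which some line meets $X$ with multiplicity at least $4$. By work of Salmon and Clebsch, the flecnodes form a divisor of degree $d(11d-24)$, which contains every line of $X$; see \cite[Chapter~11]{EH}. This gives the first bound on $\ell(X)$. It was lowered to $(d-2)(11d-6)$ by Segre \cite{Segre}, and then to the bound of \cite{BR}, with no change in the leading coefficient. Rams and Sch\"utt completed Segre's proof of the bound $64$ for quartics \cite{RS15}, and obtained $127$ for quintics \cite{RS20}.

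Segre showed that a line of what he called the first kind meets at most $8d-14$ other lines. If a plane section consists of $d$ such lines, then every other line meets one of them, and \eqref{eq:bound} follows. This is the argument of \cite[Section~6]{BS}. We use instead the next order of contact, whose classical enumerative theory is recalled in \cite{SO}. Loci of higher contact have also been used by Beheshti and Mukhopadhyay \cite{BM} to bound the number of planes on a fourfold.

\subsection{Contact loci}\label{sec:contact}

Let $P=\{(p,L)\mid p\in X,\ p\in L\subset T_pX\}$ be the bundle of tangent directions of $X$, with projection $\pi:P\to X$ and fibres $V_p$. Let $h$ be the pullback of the hyperplane class, and $\xi$ the class of the line bundle with fibre $T_p^*L$. From $K_X=\OO_X(d-4)$ and $c_2(X)=d(d^2-4d+6)$ we get
\begin{equation}\label{eq:numbers}
    h^3=0,\qquad h^2\xi=d,\qquad h\xi^2=d(d-4),\qquad \xi^3=K_X^2-c_2(X)=d(10-4d).
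\end{equation}

In affine coordinates, write $X$ locally as the graph $z=f(x,y)$ of a holomorphic function. A tangent line is given by a point $(x,y)$ and a direction $(v_1:v_2)$. Put
\begin{equation*}
    F_j:=(v_1\partial_x+v_2\partial_y)^jf .
\end{equation*}
The subscheme of $P$ on which the contact is at least $k$ is defined by $F_2=\dots=F_{k-1}=0$. On it, $F_k$ is the local expression, up to a unit, of a global section of
\begin{equation*}
    M_k:=\OO(dh+k\xi).
\end{equation*}
We write $\Phi:=\{F_2=F_3=0\}$ and $Z:=\{F_2=F_3=F_4=0\}$.

Let $E$ be the bundle of rank $3$ on $P$ with fibre $(\mathfrak m_p^2/\mathfrak m_p^5)\otimes\OO_L(d)$, where $\mathfrak m_p$ is the ideal of $p$ in $L$. It is filtered with quotients $M_2,M_3,M_4$. The equation of $X$ gives a section of $E$ with zero scheme $Z$. Using \eqref{eq:numbers}, we recover Salmon's number:
\begin{equation}\label{eq:salmon}
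    c_3(E)=M_2M_3M_4=5d(d-4)(7d-12).
\end{equation}

A general point of $X$ is not a flecnode, and only finitely many points have $n_p\geq3$ \cite[Section~2]{BR}. Hence $\Phi$ is a local complete intersection curve, of class $M_2M_3$, and
\begin{equation}\label{eq:flecdegree}
    h\cdot[\Phi]=d(11d-24).
\end{equation}
The divisor $\pi_*[\Phi]$ is locally cut out by the resultant of the binary forms $F_2$ and $F_3$. The components of $\Phi$ are of three types.
\begin{itemize}
    \item The \emph{lifts} $\Lt=\{(p,L)\mid p\in L\}$ of the lines $L\subset X$. They are pairwise disjoint.
    \item The fibres $V_p$ with $n_p\geq4$. We write $m_p\geq0$ for the multiplicity of $V_p$ in $[\Phi]$.
    \item The remaining components $W$, which we call \emph{moving}. We write $m_W$ for the multiplicity of $W$ in $[\Phi]$.
\end{itemize}
On a moving component both the point and the line vary. Since $\ell(X)$ is finite, the general line of the family is not contained in $X$. We denote its order of contact by $k(W)\geq4$, so that $F_{k(W)}$ restricts to a non-zero section of $M_{k(W)}|_W$. The curves of biflecnodes are exactly the curves $\pi(W)$ with $k(W)\geq5$.

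\subsection{Normal cones}

We use the following form of the excess intersection formula.

\begin{theorem}[{\cite[Sections~6.1 and 14.1, Theorem~12.1]{Fulton}}]\label{thm:fulton}
    Let $Z$ be the zero scheme of a section of a bundle $E$ of rank $3$ on a smooth projective threefold. Write $\sum a_i[C_i]$ for the cycle of its normal cone, embedded in $E|_Z$, and let $c(C_i)$ be the intersection number of $C_i$ with the zero section. Then $c_3(E)=\sum a_i\,c(C_i)$.

    If the restriction of $E$ to the support of $C_i$ is globally generated, then $c(C_i)\geq0$. If it is the tensor product of a globally generated bundle and an ample line bundle, then $c(C_i)>0$.\qed
\end{theorem}

\section{The inequality \texorpdfstring{$\ell(X)\leq d(7d-12)$}{for the number of lines}}

Section~\ref{sec:gauss} describes $\Phi$ and $Z$ along a line. Theorem~\ref{thm:intro3} follows in Section~\ref{sec:weighted}, and Theorem~\ref{thm:intro1} in Sections~\ref{sec:special} and \ref{sec:local}.

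\subsection{The Gauss map of a line}\label{sec:gauss}

Let $L\subset X$ be a line. The Gauss map $\gamma_L:p\mapsto T_pX$ is given by two forms of degree $d-1$ on $L$, which have no common zero because $X$ is smooth. So $\gamma_L$ has degree $d-1$, and its ramification indices $e_p=e_p(L)$ satisfy
\begin{equation}\label{eq:hurwitz}
    \sum_{p\in L}(e_p-1)=2(d-2).
\end{equation}

Choose coordinates in which $L=\{y=z=0\}$, so that $f=y\,g(x)+O(y^2)$. The tangent plane at $(x,0,0)$ is $z=g(x)y$, so $g$ is the expression of $\gamma_L$ in affine coordinates. In the chart $(v_1:v_2)=(1:s)$, the lift $\Lt$ is $\{y=s=0\}$, and
\begin{equation}\label{eq:linearisation}
    F_j\equiv g^{(j)}y+j\,g^{(j-1)}s \mod (y,s)^2 .
\end{equation}
The coefficients of $F_2,F_3,F_4$ in \eqref{eq:linearisation} form a $3\times2$ matrix, whose minors are
\begin{equation}\label{eq:minors}
    w:=3g''^2-2g'g''',\qquad w',\qquad u:=4g'''^2-3g''g''''.
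\end{equation}
The Schwarzian derivative of $\gamma_L$ is the quadratic differential $-w\,dx^2/(2g'^2)$. It is non-zero, as $\gamma_L$ is not a M\"obius transformation.

\begin{definition}\label{def:delta}
    We put $w_p(L):=\ord_pw$, and $\delta(L):=\sum_{p\in L}\delta_p$, where
    \begin{equation*}
        \delta_p:=\begin{cases}
            \max\{w_p(L)-1,\,0\} & \text{if } e_p=1,\\
            \max\{2e_p-6,\,0\} & \text{if } e_p\geq2.
        \end{cases}
    \end{equation*}
    The line $L$ is \emph{ordinary} if $\delta(L)=0$.
\end{definition}

\begin{lemma}\label{lem:weights}
    The following hold for every line $L\subset X$.
    \begin{enumerate}[i.]
        \item At a general point of $\Lt$, the schemes $\Phi$, $Z$ and $\Lt$ coincide.
        \item If $e_p\geq2$, then $w_p(L)=2e_p-4$.
        \item $\sum_{p\in L}w_p(L)=4(d-3)$.
        \item $\delta_p$ is the least order of vanishing at $p$ of the three minors \eqref{eq:minors}.
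    \end{enumerate}
\end{lemma}

\begin{proof}
    The first claim holds because $w\not\equiv0$. If $g=x^e+O(x^{e+1})$ with $e\geq2$, then
    \begin{equation*}
        w=e^2(e^2-1)x^{2e-4}+\cdots,\qquad u=e^2(e-1)^2(e-2)(e+1)x^{2e-6}+\cdots,
    \end{equation*}
    the second formula being used for $e\geq3$. This gives (ii), and (iv) at ramification points. At an unramified point, the relation $2g'u=3g''w'-4g'''w$ shows that the minors generate the ideal $(w,w')$, which completes (iv). Finally, the Schwarzian has order $w_p(L)-2(e_p-1)$ at $p$, and its divisor has degree $-4$. Together with \eqref{eq:hurwitz}, this gives (iii).
\end{proof}

\begin{remark}
    The vanishing of all three minors is a condition of codimension $2$ on the $4$-jet of $g$. A general rational map of degree $d-1$ therefore has $\delta=0$. The number $4(d-3)$ also appears in \cite[Section~3]{BR}, as a lower bound for the intersection of a reduced line with the residual part of the flecnodal divisor.
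\end{remark}

\subsection{A weighted count of lines}\label{sec:weighted}

Let $\mathcal S$ be the pullback to $P$ of the tautological subbundle on the Grassmannian of lines, and put $\sigma:=c_1(\mathcal S^*)$.

\begin{lemma}\label{lem:positivity}
    There is an isomorphism $E\cong\Sym^2\mathcal S^*\otimes\OO(2\sigma+(d-6)h)$.
\end{lemma}

\begin{proof}
    Differentiating a form $d-4$ times along a vector representing $p$ defines a map
    \begin{equation*}
        \Sym^d\mathcal S^*\to\Sym^4\mathcal S^*\otimes\OO((d-4)h).
    \end{equation*}
    In coordinates $(t_0:t)$ on $L$ with $p=(1:0)$, it sends $t_0^{d-j}t^j$ to a non-zero multiple of $t_0^{4-j}t^j$ for $j\leq4$, and to zero for $j\geq5$. It therefore identifies $E$ with the twist by $\OO((d-4)h)$ of the bundle of quartics divisible by $t^2$. The form $t$ spans a line subbundle of $\mathcal S^*$ of class $\sigma-h$, and the claim follows.
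\end{proof}

\begin{theorem}\label{thm:weighted}
    Every line $L\subset X$ satisfies $\delta(L)\leq5(d-4)$, and
    \begin{equation}\label{eq:weighted}
        \sum_{L\subset X}\bigl(5(d-4)-\delta(L)\bigr)\leq5d(d-4)(7d-12).
    \end{equation}
    If equality holds in \eqref{eq:weighted}, then $X$ has no biflecnodes.
\end{theorem}

\begin{proof}
    We apply Theorem~\ref{thm:fulton} to $Z$. By Lemma~\ref{lem:positivity}, $E$ is globally generated, so all contributions are non-negative.

    On a lift $\Lt$, the classes $h$ and $\xi$ have degrees $1$ and $-2$, so $\deg E|_{\Lt}=3d-18$. Since $K_P=2(d-4)h-2\xi$, the normal bundle $N$ of $\Lt$ has degree $-2-K_P\cdot\Lt=2-2d$. The differential of the section is a map $N\to E|_{\Lt}$, given in suitable frames by \eqref{eq:linearisation}. Let $N'\subset E|_{\Lt}$ be the saturation of its image. By Lemma~\ref{lem:weights}(iv), $\deg N'=\deg N+\delta(L)$. By Lemma~\ref{lem:weights}(i), the total space of $N'$ is a component of the normal cone, of multiplicity one. Its contribution is
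    \begin{equation*}
        \deg(E|_{\Lt}/N')=(3d-18)-(2-2d)-\delta(L)=5(d-4)-\delta(L).
    \end{equation*}
    With \eqref{eq:salmon}, this proves both inequalities.

    Any irreducible component of $Z$ other than a lift is a point, a fibre or a moving curve. On each of these $2\sigma+(d-6)h$ is ample, so such a component supports a strictly positive contribution. In the case of equality, $Z$ is thus set-theoretically the union of the lifts.
\end{proof}

\subsection{Curves of biflecnodes}\label{sec:special}

We first check the criterion for tameness stated in the introduction.

\begin{proposition}\label{prop:hessian}
    If the Hessian curve of $X$ is smooth as a scheme, then $X$ has no curve of biflecnodes.
\end{proposition}

\begin{proof}
    Suppose $W\subset Z$ is moving. In a chart $(v_1:v_2)=(1:s)$, put $b_j:=(\partial_x+s\partial_y)^jf_y$ and $\omega:=dy-s\,dx$. Then $dF_j=F_{j+1}\,dx+b_j\,\omega+j\,b_{j-1}\,ds$. On the normalisation of $W$ this gives
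    \begin{equation*}
        b_2\,\omega+2b_1\,ds=0,\qquad b_3\,\omega+3b_2\,ds=0.
    \end{equation*}
    If $\omega$ and $ds$ both vanished identically, $W$ would be a lift. Hence $3b_2^2=2b_1b_3$ on $W$.

    The Hessian curve is ample, so it meets $\pi(W)$ at some point $p$. Its local equation is $f_{xx}f_{yy}-f_{xy}^2$. Choose coordinates such that $s=0$ at a point of $W$ above $p$. Then $f_{xx}=f_{xxx}=0$ at $p$, so $b_1=f_{xy}$ vanishes at $p$, and so does $b_2=f_{xxy}$. Thus the differential of $f_{xx}f_{yy}-f_{xy}^2$ vanishes at $p$.
\end{proof}

\begin{definition}
    A line $\Gamma\subset X$ is \emph{special} if it is a curve of biflecnodes.
\end{definition}

Let $\Gamma=\{y=z=0\}$ be special, and write $f=y\,g(x)+y^2g_2(x)+O(y^3)$. Along $\Gamma$ we have $F_2=2v_2(g'v_1+g_2v_2)$. So there is a unique moving component $W_\Gamma$ above $\Gamma$, namely the section
\begin{equation}\label{eq:direction}
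    (v_1:v_2)=(\alpha(x):1),\qquad \alpha:=-g_2/g'.
\end{equation}
We write $k_\Gamma\geq5$ and $m_\Gamma$ for its order of contact and its multiplicity in $[\Phi]$.

\begin{lemma}\label{lem:special}
    For a special line, $m_\Gamma=k_\Gamma-3$. If moreover $X$ is tame, the following hold.
    \begin{enumerate}[i.]
        \item $\xi\cdot W_\Gamma=d-2$.
        \item Let $p\in\Gamma$ and $n=n_p$. There are coordinates centred at $p$, with $T_pX=\{z=0\}$ and $\Gamma=\{y=z=0\}$, in which the leading form of $f$ satisfies $f_n\equiv x^{n-1}y \bmod y^{k_\Gamma}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Put $k=k_\Gamma$. Take a general point $(p,M)$ of $W_\Gamma$, and coordinates centred at $p$ in which $M$ is the $x$-axis. The lines $M$ and $\Gamma$ are distinct asymptotic directions, so $\partial_sF_2\neq0$ at $(p,M)$, and the surface $\{y=0\}\subset P$ is transverse to $W_\Gamma$. On this surface, the equation $F_2=0$ gives $s=O(x^{k-2})$, and then $F_3=f_{xxx}(x,0)+O(s)$ vanishes to order exactly $k-3$. This proves $m_\Gamma=k-3$.

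    Now let $X$ be tame and $p\in\Gamma$. Use the coordinates of \eqref{eq:direction}, centred at $p$ and with $T_pX=\{z=0\}$. Since $y$ is a simple factor of $f_n$, we have $\ord g=n-1$, while $\ord g_2\geq n-2$. Thus $\alpha$ is regular at $p$. The direction \eqref{eq:direction} is therefore transverse to $\Gamma$ everywhere, so $\OO(-\xi)|_{W_\Gamma}$ is the normal bundle of $\Gamma$ in $X$, which has degree $2-d$. This proves (i).

    After a linear change of coordinates, $\alpha(0)=0$ and $g=x^{n-1}+\cdots$. For $2\leq j\leq\min\{k-1,n\}$, the function $F_j$ vanishes identically along \eqref{eq:direction}. Its coefficient of $x^{n-j}$ is $\partial_y^jf_n(1,0)$, and (ii) follows.
\end{proof}

We now rewrite Salmon's number as a sum over the points of $X$.

\begin{definition}\label{def:lambda}
    For $p\in X$, put
    \begin{equation*}
        \lambda_p:=4m_p+\sum_{W\text{ moving}}m_W\ord_p\bigl(F_{k(W)}|_W\bigr),
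    \end{equation*}
    where $\ord_p$ is the sum of the orders of vanishing at the points of the normalisation of $W$ above $p$.
\end{definition}

\begin{proposition}\label{prop:global}
    If $X$ is tame, then
    \begin{equation}\label{eq:global}
        5(d-4)\bigl(d(7d-12)-\ell(X)\bigr)=\sum_{p\in X}\Lambda_p,
    \end{equation}
    where, with $L$ ranging over all lines and $\Gamma$ over the special ones,
    \begin{equation*}
        \Lambda_p:=\lambda_p-\sum_{L\ni p}w_p(L)-\sum_{\Gamma\ni p}\binom{m_\Gamma}{2}\bigl(e_p(\Gamma)-1\bigr).
    \end{equation*}
\end{proposition}

\begin{proof}
    We evaluate $M_4\cdot[\Phi]$ one component at a time. Lifts have multiplicity one, $M_4\cdot\Lt=d-8$, and $M_4\cdot V_p=4$. On a moving component we use $M_4=M_{k(W)}-(k(W)-4)\xi$. By \eqref{eq:salmon}, any smooth surface satisfies
    \begin{equation}\label{eq:general}
        5d(d-4)(7d-12)=(d-8)\,\ell(X)+\sum_p\lambda_p-\sum_Wm_W\,(k(W)-4)\,\xi\cdot W.
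    \end{equation}
    If $X$ is tame, only the curves $W_\Gamma$ contribute to the last sum. By Lemma~\ref{lem:special} and \eqref{eq:hurwitz}, each contributes
    \begin{equation*}
        m_\Gamma(m_\Gamma-1)(d-2)=\sum_{p\in\Gamma}\binom{m_\Gamma}{2}\bigl(e_p(\Gamma)-1\bigr).
    \end{equation*}
    The claim follows from Lemma~\ref{lem:weights}(iii), since $(d-8)+4(d-3)=5(d-4)$.
\end{proof}

\subsection{The local inequalities}\label{sec:local}

It remains to prove that $\Lambda_p\geq0$ at every point of a tame surface. We begin with the points which lie on no curve of biflecnodes.

\begin{lemma}\label{lem:linkage}
    Suppose $n_p\leq3$, and that $F_4$ vanishes identically on no branch of $\Phi$ above $p$ other than the lifts. Then $\lambda_p\geq\sum_{L\ni p}w_p(L)$.
\end{lemma}

\begin{proof}
    Let $L\ni p$ be a line of $X$, and let $\OO$ be the local ring of $P$ at $(p,L)$. Write $(F_2,F_3)=(y,s)A$ for a $2\times2$ matrix $A$ over $\OO$. By \eqref{eq:linearisation}, $\det A$ restricts to $w$ on $\Lt$. The standard formula for the link of a complete intersection (see \cite{PS}) gives
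    \begin{equation*}
        I:=(F_2,F_3):(y,s)=(F_2,F_3,\det A).
    \end{equation*}
    The ideal $(F_2,F_3)$ is unmixed and has $(y,s)$ as a primary component, so $I$ is the intersection of its other primary components. These belong to moving curves, as $m_p=0$. Thus $F_4$ is not a zero divisor on $\OO/I$, and the contribution of the point $(p,L)$ to $\lambda_p$ is $\dim\OO/(I,F_4)$. Since $F_4\in(y,s)$, this is at least
    \begin{equation*}
        \dim\OO/(y,s,\det A)=w_p(L).
    \end{equation*}
    Different lines give different points of $V_p$, so we may add these inequalities.
\end{proof}

The proof only uses the germ of $f$. The lemma therefore applies to the graph of any holomorphic function for which $\Phi$ is a curve, and we use this to remove the assumption on $n_p$.

\begin{proposition}\label{prop:nonspecial}
    If $p$ lies on no curve of biflecnodes, then $\lambda_p\geq\sum_{L\ni p}w_p(L)$.
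\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:linkage}, we may assume that $n_p\geq4$. We may also assume that there are $r\geq1$ lines $L_1,\dots,L_r$ through $p$. Centre the coordinates at $p$, with $T_pX=\{z=0\}$, and put $R:=[\Phi]-\sum\Lt_i$. Choose a closed ball $B$ around $0$ in the $(x,y)$-plane, so small that it meets no other line, that $F_4$ has no zero on the support of $R$ above $B\setminus\{0\}$, and that $w_q(L_i)=0$ for $q\in (B\cap L_i)\setminus\{0\}$.

    Let $\rho:=\max\{r,2\}$, and let $Q$ be a product of $\rho$ distinct linear forms in $x,y$, among which are the equations of the $L_i$. The graph of
    \begin{equation*}
        f^\epsilon:=f+\epsilon Q
    \end{equation*}
    still contains the lines $L_i$. We mark the objects attached to it by a superscript $\epsilon$.

    We first show that both sides of the inequality are conserved. For small $\epsilon$, the scheme $\Phi^\epsilon\subset B\times\PP^1$ is a complete intersection curve. Since $w\neq0$ on $L_i\cap\partial B$, it coincides with $\Lt_i$ in a fixed neighbourhood of the boundary of $\Lt_i$. So the cycles $R^\epsilon:=[\Phi^\epsilon]-\sum\Lt_i$ are effective and vary continuously with $\epsilon$. Their boundaries stay in a neighbourhood $U$ of the boundary of $R$, on which $F_4^\epsilon$ has no zero. Hence the class of $R^\epsilon$ in $H_2(B\times\PP^1,U)$ is independent of $\epsilon$. So is the relative Chern class of $M_4$, trivialised on $U$ by $F_4^\epsilon$.

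    Every component of $R^\epsilon$ other than a fibre meets $U$, because the ball contains no compact curve. On such a component $F_4^\epsilon$ has finitely many zeros, which the relative Chern class counts. On a fibre, this class has degree $4$. The pairing of the two classes is thus the sum of the numbers $\lambda_q^\epsilon$, and
    \begin{equation}\label{eq:conservation}
        \lambda_p=\sum_{q\in B}\lambda_q^\epsilon,\qquad w_p(L_i)=\sum_{q\in B\cap L_i}w_q^\epsilon(L_i),
    \end{equation}
    where the second equality is Rouch\'e's theorem. It now suffices to prove the inequality for $f^\epsilon$, with $\epsilon\neq0$ small, at each point $q\in B$. It is trivial if $q$ lies on no $L_i$.

    Let $q\in L_i\setminus\{0\}$. In coordinates adapted to $L_i$, we have $g^\epsilon=g+\epsilon cx^{\rho-1}$ with $c\neq0$, and $x^{\rho-1}$ divides $g$ because $n_p\geq\rho$. Therefore
    \begin{equation*}
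        (g^\epsilon)'=x^{\rho-2}\bigl(\psi(x)+\epsilon c(\rho-1)\bigr)
    \end{equation*}
    for a fixed holomorphic function $\psi$. For small $\epsilon\neq0$, the second factor has only simple zeros. Thus $e_q^\epsilon\leq2$, so $n_q^\epsilon\leq3$, and Lemma~\ref{lem:linkage} applies.

    Finally, let $q=0$. The leading form of $f^\epsilon$ is a non-zero multiple of $Q$: for $r\geq2$ because $Q$ divides $f$, and for $r=1$ because $n_p>2$. If $\rho\leq3$, Lemma~\ref{lem:linkage} applies again. If $\rho=r\geq4$, every $L_i$ has ramification index $r-1$ at $0$, so the sum of the $w_0^\epsilon(L_i)$ is $2r(r-3)$. On the other hand, $F_2^\epsilon$ and $F_3^\epsilon$ vanish along the fibre above $0$ to orders at least $r-2$ and $r-3$. Hence
    \begin{equation*}
        \lambda_0^\epsilon\geq4m_0^\epsilon\geq4(r-2)(r-3)\geq2r(r-3).\qedhere
    \end{equation*}
\end{proof}

At the points of a special line, we need an inequality for binary forms.

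\begin{lemma}\label{lem:binary}
    Let $\phi$ be a binary form of degree $n\geq3$ with distinct roots. Suppose that integers $2\leq m_i\leq4$ are attached to a non-empty set of roots, and that for each $i$ there are linear coordinates in which the $i$-th root is $y=0$ and $\phi\equiv x^{n-1}y\bmod y^{m_i+3}$. Then $n\geq5$, and
    \begin{equation*}
        n\sum_im_i(m_i-1)\leq12(n-3)(n-4).
    \end{equation*}
\end{lemma}

\begin{proof}
    Since the roots are distinct, $\phi\neq x^{n-1}y$. So in the $i$-th coordinates
    \begin{equation*}
        \phi=x^{n-1}y+c\,x^{n-\kappa}y^\kappa+O(y^{\kappa+1}),\qquad c\neq0,\quad m_i+3\leq\kappa\leq n.
    \end{equation*}
    In particular $n\geq5$. Consider the fourth transvectant
    \begin{equation*}
        \Theta:=\phi_{xxxx}\phi_{yyyy}-4\phi_{xxxy}\phi_{xyyy}+3\phi_{xxyy}^2,
    \end{equation*}
    which is a covariant of $\phi$ and a form of degree $2n-8$. Substituting, we find
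    \begin{equation}\label{eq:transvectant}
        \Theta(1,y)=c\,(n-1)(n-2)(n-3)\,\kappa(\kappa-1)(\kappa-2)\,(n\kappa-7n+12)\,y^{\kappa-3}+O(y^{\kappa-2}).
    \end{equation}

    Suppose $\Theta\neq0$. It vanishes to order at least $m_i$ at the $i$-th root, so $\sum m_i\leq2(n-4)$. Moreover $m_i-1\leq\min\{3,n-4\}\leq6(n-3)/n$. Multiplying these bounds gives the claim.

    Suppose $\Theta=0$. Then \eqref{eq:transvectant} forces $\kappa=7-12/n$ at each of the chosen roots. Hence $m_i\leq4(n-3)/n$ and $m_i-1\leq3(n-4)/n$. As there are at most $n$ roots, the claim follows again.
\end{proof}

\begin{remark}
    The octahedral sextic, with $m_i=2$ at all six roots, and the icosahedral form of degree $12$, with $m_i=3$ at all twelve, give equality. The vanishing of $\Theta$ for these forms is a classical fact of invariant theory, going back to Wedekind.
\end{remark}

\begin{proposition}\label{prop:special}
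    If $X$ is tame and $p$ lies on a special line, then $\Lambda_p\geq0$.
\end{proposition}

\begin{proof}
    Put $n=n_p$. Since $p$ is an ordinary multiple point of $X\cap T_pX$, at most $n$ lines of $X$ pass through $p$, and each of them has $e_p=n-1$.

    Suppose first that $n=2$. The last sum in $\Lambda_p$ is then zero. Let $L\ni p$ be a line of $X$. Since $g'\neq0$ at $p$, the surface $S=\{F_2=0\}$ is smooth at $(p,L)$, with local coordinates $x,y$, and $\Lt$ is the divisor $y=0$ on it. By \eqref{eq:linearisation},
    \begin{equation*}
        F_3|_S=y\cdot\bigl(-w/(2g')+O(y)\bigr).
    \end{equation*}
    Hence the local intersection numbers on $S$ satisfy $\sum_Wm_W\,(W\cdot\Lt)_{(p,L)}=w_p(L)$. Every $F_j$ vanishes on $\Lt$, so the order of $F_{k(W)}|_W$ at $(p,L)$ is at least $(W\cdot\Lt)_{(p,L)}$. Summing over $W$ and $L$ gives $\Lambda_p\geq0$.

    Suppose now that $n\geq3$, and put $\Sigma:=\sum_{\Gamma\ni p}m_\Gamma(m_\Gamma-1)$. By tameness and Lemma~\ref{lem:special}, we have $2\leq m_\Gamma\leq4$, and Lemma~\ref{lem:binary} applies to $f_n$. Thus $n\geq5$ and
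    \begin{equation}\label{eq:Sigma}
        n\Sigma\leq12(n-3)(n-4).
    \end{equation}
    The coefficients of the binary form $F_j$ vanish at $p$ to order at least $n-j$. This has three consequences.
    \begin{itemize}
        \item $m_p\geq(n-2)(n-3)$.
        \item The resultant of $F_2$ and $F_3$ vanishes at $p$ to order at least $3(n-2)+2(n-3)=5n-12$. Let $\mu_W$ be the multiplicity of $\pi_*W$ at $p$. The lifts account for at most $n$, so $\sum_Wm_W\mu_W\geq4(n-3)$.
        \item $\ord_p(F_{k(W)}|_W)\geq(n-k(W))\,\mu_W$.
    \end{itemize}
    The only moving components meeting $V_p$ with $k(W)>4$ are the $W_\Gamma$ with $\Gamma\ni p$, for which $\mu_W=1$ and $k(W)-4=m_\Gamma-1$. Therefore
    \begin{equation*}
        \lambda_p\geq4(n-2)(n-3)+4(n-3)(n-4)-\Sigma=8(n-3)^2-\Sigma.
    \end{equation*}
    By Lemma~\ref{lem:weights}(ii), $\sum_{L\ni p}w_p(L)\leq2n(n-3)$. Altogether,
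    \begin{equation*}
        \Lambda_p\geq8(n-3)^2-\Sigma-2n(n-3)-\frac{n-2}{2}\,\Sigma=6(n-3)(n-4)-\frac n2\,\Sigma,
    \end{equation*}
    which is non-negative by \eqref{eq:Sigma}.
\end{proof}

\begin{theorem}\label{thm:tame}
    If $X$ is tame, then $\ell(X)\leq d(7d-12)$.
\end{theorem}

\begin{proof}
    On a tame surface, the curves of biflecnodes are the special lines. By Propositions~\ref{prop:nonspecial} and \ref{prop:special}, every term on the right-hand side of \eqref{eq:global} is non-negative.
\end{proof}

\section{Extremal surfaces}

We now check that the known surfaces with $d(7d-12)$ lines in degrees $6$, $8$ and $12$ are tame.

\subsection{Degrees 6 and 12}

Consider the binary forms
\begin{equation*}
    \phi_6=xy(x^4-y^4),\qquad \phi_{12}=xy(x^{10}+11x^5y^5-y^{10}),
\end{equation*}
whose roots are the vertices of an octahedron and of an icosahedron. The smooth surfaces $X_d=\{\phi_d(x,y)=\phi_d(z,t)\}$ contain exactly $180$ and $864$ lines respectively \cite{CHM}, \cite[Section~3]{BS}.

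\begin{proposition}\label{prop:klein}
    The surfaces $X_6$ and $X_{12}$ are tame.
\end{proposition}

\begin{proof}
    Let $\Gamma$ be one of the $d^2$ lines joining a root of $\phi_d$ on $\{z=t=0\}$ to a root on $\{x=y=0\}$. The linear symmetries of $\phi_d$ act transitively on its roots, so we may take $\Gamma=\{y=t=0\}$. Put $\kappa=5$ for $d=6$ and $\kappa=6$ for $d=12$, so that $\phi_d=x^{d-1}y+c\,x^{d-\kappa}y^\kappa+O(y^{\kappa+1})$ with $c\neq0$. The equation of $X_d$ restricts to the line
    \begin{equation*}
        \tau\mapsto(a:\tau b^{d-1}:b:\tau a^{d-1})
    \end{equation*}
    as $c\,(a^{d-\kappa}b^{(d-1)\kappa}-b^{d-\kappa}a^{(d-1)\kappa})\,\tau^\kappa+O(\tau^{\kappa+1})$. So $\Gamma$ is special, with $k_\Gamma=\kappa\leq7$ and $m_\Gamma=\kappa-3$. Since
    \begin{equation*}
        180+2\cdot36=6\cdot42,\qquad 864+3\cdot144=12\cdot108,
    \end{equation*}
    the lifts and these curves $W_\Gamma$ exhaust the degree \eqref{eq:flecdegree}. There are thus no other moving components.

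    The Gauss map of $\Gamma$ is $(x:z)\mapsto(x^{d-1}:z^{d-1})$. At its unramified points, the tangent section has a node. At each of its two ramification points, the tangent section is a union of $d$ distinct concurrent lines. All conditions of Definition~\ref{def:tame} hold.
\end{proof}

\subsection{Maschke's octic}

Maschke's octic is the smooth surface
\begin{equation*}
    X_8=\Bigl\{\sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2=0\Bigr\}.
\end{equation*}
It contains exactly $352$ lines \cite[Section~5]{BS}. It is preserved by a group $G\subset\mathrm{PGL}_4(\C)$ of order $11520$, which is an extension of $\mathfrak S_6\cong\mathrm{Sp}_4(\mathbb F_2)$ by its natural module $\mathbb F_2^4$ \cite{BvG}. The lines form two $G$-orbits, of sizes $160$ and $192$ \cite{BoS}.

\begin{proposition}\label{prop:octic}
    All $352$ lines of $X_8$ are ordinary, and $X_8$ has no biflecnodes.
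\end{proposition}

\begin{proof}
    Let $H\subset G$ be the stabiliser of a line $L$, and let $H_0$ be the kernel of its action on $L$. The Gauss map is $H$-equivariant, so $H_0$ also acts trivially on the pencil of planes through $L$. An element of $H_0$ thus acts by scalars on the plane in $\C^4$ underlying $L$ and on its quotient. The ratio of these scalars embeds $H_0$ in $\C^\times$, and is invariant under conjugation by $H$. So $H_0$ is cyclic and central in $H$. The $H$-invariant divisors $\sum(e_p-1)p$ and $\sum w_p(L)\,p$ on $L$ have degrees $12$ and $20$.

    Suppose $|H|=60$. The group $G$ has no element of order $15$, whereas a solvable group of order $60$ has a cyclic Hall subgroup of that order. Hence $H\cong\mathfrak A_5$ and $H_0$ is trivial. The orbits on $L$ have sizes $12$, $20$, $30$ and $60$, so the divisor of degree $20$ is reduced. By Lemma~\ref{lem:weights}(ii), $L$ is ordinary.

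    Suppose $|H|=72$. Then $H$ contains a Sylow $3$-subgroup $T\cong(\mathbb Z/3)^2$ of $G$. Its image in $\mathfrak S_6$ is self-centralising, and it fixes no non-zero vector of $\mathbb F_2^4$, because $9$ does not divide $|\mathrm{GL}_3(\mathbb F_2)|$. So $T$ is self-centralising in $G$, and $H_0\subset T$. Since $T$ embeds neither in $\C^\times$ nor in $\mathrm{PGL}_2(\C)$, we get $|H_0|=3$. An element of order $6$ in $H/H_0$ would give an abelian subgroup of $G$ of order $18$, which is impossible. So $H/H_0\subset\mathrm{PGL}_2(\C)$, of order $24$, is neither cyclic nor dihedral. It is therefore octahedral, with orbits $O_6$, $O_8$, $O_{12}$ of the indicated sizes, and all other orbits of size $24$.

    The ramification divisor is $O_{12}$ or $2O_6$. In the first case, the involution fixing a point of $O_{12}$ would act trivially on the tangent space at its image, and hence on the whole pencil. The Gauss map would then have even degree, but its degree is $7$. So $e_p=3$ and $w_p(L)=2$ on $O_6$, and the rest of the divisor of degree $20$ is $O_8$. Again, $L$ is ordinary.

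    Finally, $352=8\cdot(7\cdot8-12)$, so equality holds in \eqref{eq:weighted}, and Theorem~\ref{thm:weighted} excludes biflecnodes.
\end{proof}

\begin{theorem}\label{thm:sharp}
    For $d=6,8,12$, the maximal number of lines on a tame surface of degree $d$ is $d(7d-12)$.
\end{theorem}

\begin{proof}
    Combine Theorem~\ref{thm:tame} with Propositions~\ref{prop:klein} and \ref{prop:octic}.
\end{proof}

\subsection{Surfaces which are not tame}\label{sec:beyond}

Smooth surfaces need not be tame. For example, the coordinate plane sections of a Fermat surface are curves of biflecnodes. The identity \eqref{eq:general} and Proposition~\ref{prop:nonspecial} hold on every smooth surface. To prove \eqref{eq:bound} in general by this method, one would have to compensate the terms $m_W(k(W)-4)\,\xi\cdot W$ in \eqref{eq:general} along an arbitrary curve of biflecnodes, and we have not done this. Our results show that a counterexample to \eqref{eq:bound} in degree $d\geq6$ must contain a line which is not ordinary, and a curve of biflecnodes violating one of the three conditions of Definition~\ref{def:tame}.

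\end{document}
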